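\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proof}{\noindent\textbf{Proof.} }
\newcommand{\End}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Global weak solutions of the three-dimensional mean-field model of
superconducting vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\bigskip

\textbf{Abstract.} {\small We consider Chapman's mean-field model for vortex
lines in a type-II superconductor, in three dimensions and without symmetry.
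Although the system is linearly ill-posed, we prove that the periodic Cauchy
problem has global weak solutions, satisfying the energy identity, for every
initial vorticity in $L_4$. For smooth data with non-vanishing Lorentz force the
solutions can be taken bounded on finite time intervals. Uniqueness fails for all
non-trivial data. Moreover, the magnetic field of an arbitrary Ohmic conductor is
a limit of exact solutions whose vorticities are bounded in $L_p$, $p<2$. The
exponent $2$ is sharp.}

\section{The statement of the problem}\label{sec1}

A magnetic field enters a type-II superconductor along thin filaments, the
vortices, and the electric current sets them in motion. When the filaments are
numerous, they are described by an averaged vector field, the vorticity $\omega$.
S.J. Chapman \cite{Chap95} derived the following system for $\omega$ and the
averaged magnetic field $H$ (its place among the other models of
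superconductivity is explained in \cite{Chap00}):
\begin{align}
&\omega_t+\curl(\omega\times v)=0,\qquad \dv\omega=0, \label{eq1}\\
&-\Delta H+H=\omega,\qquad j=\curl H+J, \label{eq2}\\
&v=j\times\frac{\omega}{|\omega|}, \label{eq3}
\end{align}
with the initial condition
\begin{equation}
\omega(x,0)=\omega_0(x). \label{eq4}
\end{equation}
Here $j$ is the current and $v$ is the velocity of the vortices. We work in the
bulk of the sample, that is, on the torus
$\Omega=\mathbb{R}^3/(2\pi\mathbb{Z})^3$. We allow a constant applied current
$J\in\mathbb{R}^3$; the original system corresponds to $J=0$.

The existing theory concerns reductions of this system. For straight parallel
vortices, with $J=0$ and $H=(0,0,h)$, it becomes the scalar equation
$\omega_t=\dv(|\omega|\nabla h)$ of Chapman, Rubinstein and Schatzman
\cite{CRS}. That equation and its Coulomb analogue were studied in \cite{SS},
\cite{LZ}, \cite{MZ}, \cite{AS}, \cite{SV}. The problem of the flux of vortices
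through a domain was solved by Antontsev and Chemetov \cite{AC}. They treat the
scalar equation in all dimensions, but point out that it describes a
superconductor only in dimensions one and two. A second reduction, in which the
vortices lie in parallel planes, was treated by viscosity solutions in
\cite{ESS}.

These methods do not extend to the full system, which is linearly ill-posed when
the current has a component along the vortices. This was shown by Richardson and
Stoth \cite{RS}. For example, a helical perturbation $(\sin kx_3,\cos kx_3,0)$ of
the state $\omega=J=(0,0,1)$ grows at the rate $k-k^2/(1+k^2)$. To our knowledge,
it has not been known whether (\ref{eq1})--(\ref{eq4}) has a solution for general
data. In this article we prove that it has, and we describe how large the set of
solutions is.

\medskip

\textbf{Terminology and notations.} We write $\Omega_T=\Omega\times(0,T)$ and
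denote by $\|\cdot\|_p$ the norm of $L_p(\Omega)$. The fields $H$ and $j$
attached to a vorticity are always those given by (\ref{eq2}), and they carry the
same bar, prime or index. The operator $(1-\Delta)^{-1}$ maps $L_4(\Omega)$ into
$W^2_4(\Omega)$, which is compactly embedded in $C^1(\Omega)$. The electric field
$\omega\times v$ equals
\[
\cE(\omega,j)=S(\omega)j,\qquad
S(\omega)=|\omega|\,\Id-\frac{\omega\otimes\omega}{|\omega|},\qquad S(0)=0 .
\]
The matrix $S$ is non-negative, positively homogeneous of degree one and
Lipschitz continuous. We have
\begin{equation}
\cE\cdot\omega=0,\qquad |\cE|=|\omega\times j|,\qquad
\cE\cdot j=\frac{|\omega\times j|^2}{|\omega|}=|\omega||v|^2 . \label{alg}
\end{equation}
Thus (\ref{eq1}) consists of the linear system
\begin{equation}
\omega_t+\curl E=0,\qquad \dv\omega=0 \label{max}
\end{equation}
and the constitutive law $E=\cE(\omega,j)$.

\medskip

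\textbf{Regularity of data.} \textit{Throughout the article}
\begin{equation}
\omega_0\in L_4(\Omega),\qquad \dv\omega_0=0 . \label{data}
\end{equation}

\begin{definition}\label{def1}
Let $1<p\leqslant\infty$. A solenoidal field $\omega$ is a weak solution of
(\ref{eq1})--(\ref{eq4}) of class $L_p$ if
$\omega\in L_\infty(0,T;L_p(\Omega))$ for every $T$,
$H\in C([0,\infty);C^1(\Omega))$, and
\begin{equation}
\int_0^\infty\!\!\int_\Omega\big(\omega\cdot\psi_t-\cE(\omega,j)\cdot\curl\psi\big)
\,dx\,dt+\int_\Omega\omega_0\cdot\psi(x,0)\,dx=0 \label{weak}
\end{equation}
for all $\psi\in C_0^\infty(\Omega\times[0,\infty);\mathbb{R}^3)$.
\end{definition}

The field $\omega(t)=(1-\Delta)H(t)$ is then defined for every $t\geqslant0$. We
first state the existence theorem.

\begin{teo}\label{teo1}
Let $1<p<2$ and let $\omega_0$ satisfy (\ref{data}).

1) The problem (\ref{eq1})--(\ref{eq4}) has a global weak solution of class
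$L_p$ such that $\|\omega(t)-\omega_0\|_p\to0$ as $t\to0$. Its energy
$W=\frac12\int_\Omega(|H|^2+|\nabla H|^2)\,dx$ satisfies, for all $t>0$,
\begin{equation}
W(t)+\int_{\Omega_t}|\omega||v|^2=W(0)+\int_{\Omega_t}J\cdot\cE(\omega,j).
\label{energy}
\end{equation}

2) If $\omega_0\in C^\infty(\Omega)$ and the Lorentz force $j_0\times\omega_0$
vanishes nowhere, this solution can be chosen of class $L_\infty$.

3) If $j_0\not\equiv0$, then in both cases and for every $T>0$ there are
infinitely many such solutions, pairwise different on $\Omega_T$.
\end{teo}

The excluded case $j_0\equiv0$ is the trivial one, where $J=0$ and $\omega_0$ is
constant. We obtain the solutions from evolutions in which the constitutive law
is replaced by the mere requirement that the current dissipates energy.

\begin{definition}\label{def2}
A distributional solution $z=(\omega,E)$ of (\ref{max}) in
$\Omega\times(0,\infty)$ is a subsolution if $\omega\in C([0,\infty);L_4(\Omega))$,
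$E$ is continuous for $t>0$, and
\begin{equation}
|E|\leqslant c(t)\,|j|,\qquad |j|^2\leqslant c(t)\,E\cdot j \label{sub}
\end{equation}
with a positive function $c$, locally bounded on $(0,\infty)$. The subsolution is
ideal if it is smooth on $\Omega\times[0,\infty)$ and satisfies there
$\omega\cdot E=0$ and $E\cdot j>0$.
\end{definition}

\begin{teo}\label{teo2}
Let $1<p<2$ and let $(\bar\omega,\bar E)$ be a subsolution for which $c$ is
bounded near $t=0$. For every $\eps\in(0,1)$ there is a weak solution $\omega$ of
class $L_p$, with $\omega_0=\bar\omega(0)$, such that
\begin{equation}
\sup_{t\geqslant0}\|H(t)-\bar H(t)\|_{C^1(\Omega)}\leqslant\eps,\qquad
\sup_{t\leqslant T}\|\omega(t)\|_p\leqslant C_T\quad\mbox{for all }T,
\label{hpr}
\end{equation}
where $C_T$ does not depend on $\eps$. For ideal subsolutions the same holds with
$p=\infty$. For general subsolutions the assertion is false when $p=2$.
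\end{teo}

\begin{remark}
Ohm's law $E=\sigma j$, with any smooth positive definite tensor $\sigma(x,t)$,
produces a subsolution from any datum (Lemma \ref{ohm}). So the vortex model can
imitate every such conductor. Taking $\sigma=\lambda e^{-t}\Id$ with small
$\lambda$, we get solutions whose magnetic field stays for all time as close as
we wish to the initial one, although the model contains no pinning.

Conversely, by (\ref{alg}), a weak limit $(\bar\omega,\bar E)$ of solutions
satisfying (\ref{hpr}) with $\eps\to0$ solves (\ref{max}) and has
$\bar E\cdot\bar j\geqslant0$. If $p=\infty$, it also has
$\bar\omega\cdot\bar E=0$, since this product is weakly continuous on bounded
solutions of (\ref{max}), see \cite{Tar}. The hypotheses of Theorem \ref{teo2}
are therefore strict forms of necessary conditions.
\end{remark}

\begin{remark}
Our solutions are constructed by superposing ever finer oscillations, and we do
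not claim that any of them is selected by the Ginzburg--Landau dynamics. The
theorems show that the equations and the energy identity make no selection. Even
the uniform flux flow $\omega_0=(0,0,1)$, $J=(1,0,0)$ has infinitely many
continuations of class $L_\infty$. We leave open the existence of bounded
solutions when $j_0\times\omega_0$ has zeros, and the problem with a prescribed
influx of vortices through a boundary.
\end{remark}

The method is convex integration, in the form developed by M\"uller and
\v{S}ver\'ak \cite{MS} and by De Lellis and Sz\'ekelyhidi \cite{DS1}, \cite{DS2}.
The closest work is that of Faraco, Lindberg and Sz\'ekelyhidi on ideal
magnetohydrodynamics. In \cite{FLS1} they preserve the constraint
$\omega\cdot E=0$ by means of differential forms. In \cite{FLS2} they use plane
waves and Faraco's staircase laminates \cite{Far} to impose this constraint,
below the critical integrability, on piecewise constant solutions of (\ref{max}).
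We use these ideas. The ingredients specific to the present problem are the
geometry of the law $\cE$ (Lemmas \ref{four}, \ref{defA}, \ref{defB}) and the
treatment of the current, which is nonlocal and may vanish.

\medskip

The proof has four steps.

$1^{st}$ step: in section \ref{sec2} we represent a state with $E\cdot j>0$ as a
mixture of states obeying the constitutive law, and we introduce a defect which
measures the violation of that law.

$2^{nd}$ step: in section \ref{sec3} we construct subsolutions, and oscillations
which realize these mixtures.

$3^{rd}$ step: in section \ref{sec4} we reduce the defect of a subsolution, with
estimates uniform in time.

$4^{th}$ step: in section \ref{sec5} we iterate and pass to the limit. The energy
identity and the sharpness of the exponent are proved in section \ref{sec6}.

\section{Auxiliary assertions. The constitutive law}\label{sec2}

In this section $z=(\omega,E)\in\mathbb{R}^6$ and $j\in\mathbb{R}^3\setminus\{0\}$
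are constant vectors. We put
\begin{gather*}
K_j=\{z:E=\cE(\omega,j)\},\qquad U_j=\{z:E\cdot j>0\},\qquad
\Lambda=\{z:\omega\cdot E=0\},\\
\cU=\{(z,j):E\cdot j>0\},\qquad R=E-\cE(\omega,j).
\end{gather*}
The set $K_j$ is a cone contained in $\Lambda$. A point of $K_j$ belongs to $U_j$
exactly when $\omega\times j\ne0$. Let
\[
m(z,j)=\frac{(1+|\omega|^2)|j|^2+|E|^2}{E\cdot j}\quad\mbox{for } z\in U_j,
\qquad m(z,j)=+\infty\quad\mbox{otherwise}.
\]
This function is continuous with values in $(0,+\infty]$, and
\begin{equation}
m\geqslant2|\omega|,\qquad m\geqslant|E|/|j| . \label{mlow}
\end{equation}

A \textit{laminate} with barycentre $z$ is a probability measure obtained from
the unit mass at $z$ by finitely many splittings. In a splitting, an atom at
$\theta z_1+(1-\theta)z_2$, where $z_1-z_2\in\Lambda$ and $0<\theta<1$, is
replaced by atoms at $z_1$ and $z_2$ carrying the fractions $\theta$ and
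$1-\theta$ of its mass. The variable of integration for a laminate is denoted by
$z'=(\omega',E')$.

\begin{lemma}\label{four}
Every $z\in U_j$ is a sum of four points $z_i=(\omega_i,E_i)\in K_j\cap U_j$ with
$\sum|\omega_i|\leqslant12\,m(z,j)$.
\end{lemma}

\Proof Dividing $E$ and $j$ by $|j|$, we may assume $|j|=1$. Take
$\omega_{1,2}=\frac12\omega\pm2mj$ and $E_i=\cE(\omega_i,j)$. By (\ref{alg}) and
(\ref{mlow}),
\[
m<|\omega_i|<3m,\qquad |E_i|<\frac{1+|\omega|}2,\qquad
E_i\cdot j<\frac{1+|\omega|^2}{4m}\leqslant\frac{E\cdot j}4,\qquad i=1,2 .
\]
These inequalities persist if $2mj$ is replaced by a nearby vector. We choose it
so that neither $\omega_1$ nor $\omega_2$ is parallel to $j$. The remainder
$e=E-E_1-E_2$ satisfies
\[
e\cdot j>\tfrac12E\cdot j,\qquad |e|^2\leqslant3(1+|\omega|^2+|E|^2).
\]
Let $n$ be a unit vector orthogonal to $e$ in a plane containing $e$ and $j$.
Then $j-(j\cdot n)n=(e\cdot j)e/|e|^2$. We take $\omega_{3,4}=\pm rn$ with
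$2r=|e|^2/(e\cdot j)\leqslant6m$, which gives $E_3=E_4=e/2$. \End

Next we turn sums into laminates. For two terms the construction is the
staircase of \cite[Lemma 1]{FLS2}.

\begin{lemma}\label{stair}
Let $1<p<2$, $\eps>0$ and $z=z_1+\dots+z_k$ with $z_i\in K_j\cap U_j$. There is a
laminate $\mu$ with barycentre $z$, supported in $U_j$, such that
\[
\int|\omega'|^p\,d\mu\leqslant C_p^{k-1}\Big(\sum|\omega_i|\Big)^p,\qquad
\int_{z'\notin K_j}m(z',j)^p\,d\mu\leqslant\eps,
\]
where $C_p=\sum_{l\geqslant0}4^{-l}2^{(l+1)p}<\infty$.
\end{lemma}

\Proof The case $k=1$ is trivial. For $k\geqslant2$ write
$[a,b]=az_1+bz_2+z_3+\dots+z_k$. Since $z_1,z_2\in\Lambda$, the identities
\[
[a,a]=\tfrac12[0,a]+\tfrac12[2a,a],\qquad [2a,a]=\tfrac12[2a,0]+\tfrac12[2a,2a]
\]
are splittings. We apply them for $a=1,2,\dots,2^{n-1}$. This gives, for each
$l<n$, the atoms $[0,2^l]$ and $[2^{l+1},0]$ with total mass $\frac34\,4^{-l}$,
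and a last atom $[2^n,2^n]$ with mass $4^{-n}$.

At the last atom $m\leqslant C2^n$, with $C$ independent of $n$. Since $p<2$, its
contribution to the second integral is less than $\eps/2$ for large $n$. Each of
the other atoms is a sum of $k-1$ points of $K_j\cap U_j$, whose vorticities have
total length at most $2^{l+1}\sum|\omega_i|$. We split these atoms by the
induction hypothesis, with $\eps/2$, and sum over $l$. \End

We now introduce the defect. From here on two cases are treated in parallel.

\medskip

\textbf{The resistive case.} Here $1<p<2$, and we put
\begin{equation}
D(z,j)=\inf_{0<\theta\leqslant1}\theta\,m(z^\theta,j)^p,\qquad
z^\theta=\big(\omega,\ \cE(\omega,j)+R/\theta\big). \label{DA}
\end{equation}
Clearly $D\leqslant m^p$ on $\cU$, and $D=0$ on $K_j\cap U_j$.

\begin{lemma}\label{defA}
The function $D$ is continuous on $\cU$. For $z\in U_j$ we have
\begin{equation}
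|R|^p\leqslant C_0|j|^pD(z,j), \label{D1}
\end{equation}
and for every $\eps>0$ there is a laminate $\mu$ with barycentre $z$, supported
in $U_j$, such that
\begin{equation}
\int D(z',j)\,d\mu\leqslant\eps,\qquad
\int|\omega'-\omega|^p\,d\mu\leqslant C_0D(z,j). \label{D2}
\end{equation}
The constant $C_0$ depends only on $p$.
\end{lemma}

\Proof By (\ref{alg}) and (\ref{mlow}) we have
$|R|/\theta\leqslant2|j|\,m(z^\theta,j)$. Hence
\[
\theta\,m(z^\theta,j)^p\geqslant\theta^{1-p}\Big(\frac{|R|}{2|j|}\Big)^p,
\]
which gives (\ref{D1}). It also shows that, near a point where $R\ne0$, the
infimum in (\ref{DA}) may be taken over a fixed compact subinterval of $(0,1]$.
So it is attained and continuous there. As an infimum of continuous functions,
$D$ is upper semicontinuous. It is therefore also continuous at the points with
$R=0$, where it vanishes.

If $R=0$, the unit mass at $z$ satisfies (\ref{D2}). Otherwise let $\theta$
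realize the infimum. For $0<\kappa<\theta$ put
\[
z_\kappa=(1-\kappa)\big(\omega,\cE(\omega,j)\big)+\kappa z^\theta\in U_j .
\]
Then $(z_\kappa)^\kappa=z^\theta$, so
$D(z_\kappa,j)\leqslant\kappa\,m(z^\theta,j)^p\leqslant\eps/2$ for small $\kappa$.
We have
\[
z=(1-\theta')z_\kappa+\theta'z^\theta,\qquad
\theta'=\frac{\theta-\kappa}{1-\kappa}\leqslant\theta .
\]
Both points have the vorticity $\omega$, so their difference lies in $\Lambda$.
We split $z^\theta$ further by Lemmas \ref{four} and \ref{stair}, with $\eps/2$.
The first inequality of (\ref{D2}) follows. The second integral is at most
\[
2\theta\big(C_p^3\,12^p\,m(z^\theta,j)^p+|\omega|^p\big)
\leqslant C_0\,\theta\,m(z^\theta,j)^p=C_0D(z,j).
\]
\End

\textbf{The ideal case.} Here we put $p=2$ and, for $z\in U_j$,
\begin{equation}
M(z,j)=\inf\Big\{\sum|\omega_i|:\ z=\sum z_i,\ z_i\in K_j\cap U_j\Big\},\qquad
D=M^2-|\omega|^2, \label{DB}
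\end{equation}
the sums being finite. The function $M$ is finite by Lemma \ref{four}. It is
convex and positively homogeneous in $z$, and hence continuous on the open set
$U_j$. It is unchanged when $\omega,E,j$ are rotated together, and when $E$ and
$j$ are multiplied by the same positive number. So $M$ and $D$ are continuous on
$\cU$. Moreover $M\geqslant|E|/|j|>0$ and $M\geqslant|\omega|$, and
$M=|\omega|$ on $K_j\cap U_j$.

\begin{lemma}\label{defB}
Let $z\in U_j\cap\Lambda$. Then $z=\theta z_1+(1-\theta)z_2$ with $0<\theta<1$,
where
\[
z_1,z_2\in K_j\cap U_j,\qquad |\omega_1|=|\omega_2|=M(z,j),\qquad
\operatorname{span}\{z_1,z_2\}\subset\Lambda,
\]
and possibly $z_1=z_2$. The inequalities (\ref{D1}), (\ref{D2}) hold for this
laminate, with $p=2$, $\eps=0$ and an absolute constant $C_0$.
\end{lemma}

\Proof Let $|j|=1$, $M=M(z,j)$, and $k(n)=(n,\,j-(j\cdot n)n)$ for $n$ in the
unit sphere $\mathbb{S}^2$. The convex hull of $k(\mathbb{S}^2)$ is compact, so by
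(\ref{DB}) it contains $z/M$. Thus
\[
z/M=\sum\theta_ik(n_i),\qquad \theta_i>0,\qquad\sum\theta_i=1,
\]
with finitely many distinct points $n_i$. We claim that two points are enough.

By convexity and homogeneity there is a linear form
$\ell(z')=a\cdot\omega'+b\cdot E'$ such that $\ell\leqslant M(\cdot,j)$ on $U_j$
and $\ell(z)=M$. The polynomial
\[
f(n)=1-b\cdot j-a\cdot n+(b\cdot n)(j\cdot n)
\]
equals $1-\ell(k(n))$ on the sphere. It is non-negative there, and it vanishes at
every $n_i$.

Suppose that there are at least three points $n_i$, and let
$\Gamma=\mathbb{S}^2\cap\{\nu\cdot n=h\}$ be the circle through three of them. On
$\Gamma$ the function $f$ is a trigonometric polynomial of degree at most two with
three double zeros, so it vanishes identically. Therefore
\[
f(n)=c_1(|n|^2-1)+(\nu\cdot n-h)\,q(n)\quad\mbox{in }\mathbb{R}^3
\]
with an affine function $q$. Since $f\geqslant0$ on the sphere on both sides of
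$\Gamma$, the function $q$ vanishes on $\Gamma$, and $q=c_2(\nu\cdot n-h)$. The
quadratic terms give
\[
(b\cdot n)(j\cdot n)=c_1|n|^2+c_2(\nu\cdot n)^2 .
\]
Taking $n$ orthogonal to $j$ and $\nu$, we find $c_1=0$. If also $c_2=0$, then
$b=0$ and $f\equiv0$, which contradicts $f(0)=1-b\cdot j$. Hence $c_2\ne0$. It
follows that all the $n_i$ lie on $\Gamma$, and that $\nu$ is parallel to $j$.
Then $j\cdot n$ is constant on $\Gamma$, so $k$ coincides on $\Gamma$ with an
affine map. The point $\sum\theta_in_i$ lies on a chord of $\Gamma$, and we may
replace the $n_i$ by the ends of this chord. This proves the claim.

Thus $z=\theta z_1+(1-\theta)z_2$ with $z_i=Mk(n_i)$ and $0<\theta<1$, where we
allow $n_1=n_2$. Now
\[
0=\omega\cdot E=\theta(1-\theta)(\omega_1\cdot E_2+\omega_2\cdot E_1),
\]
so the span of $z_1,z_2$ lies in $\Lambda$. If $n_1=\pm j$, then $E_1=0$, and the
last identity gives $E_2\cdot j=0$, contrary to $E\cdot j>0$. So $z_1\in U_j$,
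and likewise $z_2\in U_j$. Finally, $D(z_i,j)=0$ and
\[
\int|\omega'-\omega|^2d\mu=M^2-|\omega|^2=D(z,j),\qquad
R=\int\big(S(\omega')-S(\omega)\big)j\,d\mu .
\]
This gives (\ref{D2}), and also (\ref{D1}), because $S$ is Lipschitz. \End

\section{Construction of approximate solutions}\label{sec3}

\subsection{Ohm's law}

\begin{lemma}\label{ohm}
Let $\sigma\in C((0,\infty);C^1(\Omega))$ be a matrix with $\sigma\xi\cdot\xi>0$
for $\xi\ne0$, and let $\|\sigma(t)\|_{C^1}$ be integrable near $t=0$. For every
$\omega_0$ satisfying (\ref{data}) there is a subsolution with $E=\sigma j$ and
$\omega(0)=\omega_0$. It satisfies
\begin{equation}
\|\omega(t)-\omega_0\|_4\leqslant(1+\|\omega_0\|_4)
\Big(\exp\Big(C\int_0^t\|\sigma\|_{C^1}\,ds\Big)-1\Big), \label{gron}
\end{equation}
where $C$ depends only on $J$.
\end{lemma}

\Proof The map $\omega\mapsto\curl(\sigma j)$ is affine on the solenoidal fields
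of $L_4(\Omega)$, and
$\|\curl(\sigma j)\|_4\leqslant C\|\sigma\|_{C^1}(1+\|\omega\|_4)$. So
$\omega_t=-\curl(\sigma j)$ is a linear ordinary differential equation in a Banach
space, with locally integrable coefficients. It has a global solution, and
(\ref{gron}) follows from Gronwall's inequality. The conditions (\ref{sub}) hold
because $\sigma$ is continuous and positive definite. \End

\subsection{Oscillating corrections}

Let $\mu$ be a laminate with barycentre $z_*$, atoms $z_k$ and masses $\mu_k$. Let
$P$ be the convex hull of its atoms, and let $V\subset\mathbb{R}^3$ be a bounded
open set. We call a measurable map $Z:V\to P$ a \textit{$\delta$-realization} of
$\mu$ if $Z=z_k$ on disjoint open sets $V_k$ with
$|V_k|\geqslant(1-\delta)\mu_k|V|$. In that case
\begin{equation}
\int_Vf(Z)\,dx\leqslant|V|\Big(\int f\,d\mu+\delta\max_Pf\Big)
\label{real}
\end{equation}
for every continuous $f\geqslant0$.

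In the next two lemmas $V$ is an open cube in $\Omega$, $\delta>0$, and
$\eta\in C_0^\infty(0,\infty)$ satisfies $0\leqslant\eta\leqslant1$. The first
lemma localizes the correction of the magnetic field together with that of the
vorticity. For this reason the zeros of the current will cause no difficulty.

\begin{lemma}\label{waveA}
There are a $\delta$-realization $Z$ of $\mu$, a vector field $A\in C_0^\infty(V)$
and a function $\varphi\in C_0^\infty(V)$ such that the solution
\begin{equation}
\zeta=\big(\eta\curl(1-\Delta)A,\ \ \eta\nabla\varphi-\eta_t\,(1-\Delta)A\big)
\label{zeta}
\end{equation}
of (\ref{max}) satisfies $|\zeta-\eta(Z-z_*)|\leqslant\delta$ for $x\in V$. Its
magnetic field $\eta\curl A$ has norm at most $\delta$ in $C^1(\Omega)$.
\end{lemma}

\Proof As $\delta$ is arbitrary, it is enough to find $Z,A,\varphi$ with
\begin{equation}
\|A\|_{C^2}\leqslant\delta,\qquad
\big|z_*+(\curl(1-\Delta)A,\nabla\varphi)-Z\big|\leqslant\delta\quad\mbox{in }V.
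\label{static}
\end{equation}
We do this for every bounded open set $V$.

Consider first a single splitting $z_*=\theta z_1+(1-\theta)z_2$, and let
$\hat z=(\hat\omega,\hat E)=z_1-z_2$. Since $\hat z\in\Lambda$, there is a unit
vector $\xi$ orthogonal to $\hat\omega$ such that $\hat E=\lambda\xi$ for some
$\lambda\in\mathbb{R}$. Choose a smooth $1$-periodic function $g$ with zero mean
and values in $[-\theta,1-\theta]$. We require that $g=1-\theta$ and $g=-\theta$
on intervals of lengths greater than $(1-\delta/2)\theta$ and
$(1-\delta/2)(1-\theta)$, respectively. Let $g_k$ be its $k$-th periodic primitive
with zero mean. Choose $\chi\in C_0^\infty(V)$, $0\leqslant\chi\leqslant1$, equal
to one on an open set of measure greater than $(1-\delta/2)|V|$. Put
\begin{gather*}
A=-N^{-3}\chi\,g_3(N\xi\cdot x)\,\hat\omega\times\xi,\qquad
\varphi=\lambda N^{-1}\chi\,g_1(N\xi\cdot x),\\
Z=z_*+\chi\,g(N\xi\cdot x)\,\hat z .
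\end{gather*}
Since $\xi\times(\hat\omega\times\xi)=\hat\omega$, both left-hand sides in
(\ref{static}) are $O(1/N)$. For large $N$ the map $Z$ is a $\delta$-realization.

In general we argue by induction on the number of splittings. After realizing the
first one, we apply the induction hypothesis in the open sets $V_1$ and $V_2$, to
the laminates issuing from $z_1$ and $z_2$. We add the new potentials to
$A,\varphi$ and redefine $Z$ on these sets. If $\delta/2$ is used at both stages,
we obtain (\ref{static}). \End

In the ideal case the constraint $\omega\cdot E=0$ has to be kept exactly.

\begin{lemma}\label{waveB}
Let $\mu$ be a laminate given by Lemma \ref{defB}. There is a number
$L\geqslant1$, depending only on $\mu$, with the following property. For every
ideal subsolution $z$ and all $V,\eta,\delta$ there is a smooth solution $\zeta$
of (\ref{max}), compactly supported in $V\times\supp\eta$, such that
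$z+\zeta\in\Lambda$ everywhere and
\[
|\zeta-\eta(Z-z_*)|\leqslant\delta+L|z-z_*|\quad\mbox{for }x\in V .
\]
Here $Z(\cdot,t)$ is a $\delta$-realization of $\mu$ for every $t$. The magnetic
field of $\zeta$ has norm at most $\delta$ in $C^1(\Omega)$ for every $t$.
\end{lemma}

\Proof We may assume that $\hat z=z_1-z_2\ne0$. We identify $z$ with the $2$-form
\[
F=\omega_1\,dx_2\wedge dx_3+\omega_2\,dx_3\wedge dx_1+\omega_3\,dx_1\wedge dx_2
+\sum_iE_i\,dx_i\wedge dt
\]
in the variables $y=(x,t)$; in this formula the indices denote components. The
system (\ref{max}) reads $dF=0$, and $\omega\cdot E=0$ reads $F\wedge F=0$. Both
equations are preserved by the pull-back under a smooth map.

Let $F_*$ and $\hat F$ correspond to $z_*$ and $\hat z$. These constant forms are
non-zero, and $F_*\wedge F_*=\hat F\wedge\hat F=F_*\wedge\hat F=0$ by Lemma
\ref{defB}. So they are decomposable and have a common factor:
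\[
F_*=\alpha\wedge\beta,\qquad\hat F=\gamma\wedge\alpha .
\]
Replacing $\gamma$ by $\gamma+\alpha$ if necessary, we may assume that $\gamma$
is not a multiple of $dt$. Choose $b\in\mathbb{R}^4$ with $\alpha(b)=0$ and
$\beta(b)=-1$. Then the contraction $i_bF_*$ equals $\alpha$. With $g$ and $\chi$
as in the previous proof, put
\[
\Psi(y)=y+N^{-1}\eta(t)\chi(x)\,g_1(N\gamma(y))\,b,\qquad
Z=z_*+\chi(x)\,g(N\gamma(y))\,\hat z .
\]
For large $N$ the map $\Psi$ sends $\Omega\times[0,\infty)$ into itself. Let
$\zeta$ correspond to
\begin{equation}
\Psi^*F-F=\eta\chi\,g(N\gamma(y))\,\gamma\wedge i_bF+O(1/N). \label{pull}
\end{equation}
Since $\gamma\wedge i_bF=\hat F+\gamma\wedge i_b(F-F_*)$, the required estimate of
$\zeta$ holds, with $L$ determined by $\gamma$ and $b$.

The spatial part of $\gamma$ is not zero. Hence for large $N$ the map $Z(\cdot,t)$
is a $\delta$-realization for every $t$. For the same reason, by (\ref{pull}), the
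vorticity of $\zeta$ is bounded and is $O(1/N)$ in $W^{-1}_2(\Omega)$, uniformly
in $t$. Its magnetic field is thus bounded in $W^2_4(\Omega)$ and tends to zero in
$W^1_2(\Omega)$. By compactness it tends to zero in $C^1(\Omega)$, uniformly in
$t$. \End

\section{Estimates of the defect, uniform in time}\label{sec4}

In Lemmas \ref{step} and \ref{limit} both cases are treated together. In the ideal
case all subsolutions are understood to be ideal.

A \textit{cell} of a subsolution $z$ is a set $Q=V\times(t_1,t_2)$, where $V$ is
an open cube in $\Omega$ and $0<t_1<t_2<\infty$, such that $j\ne0$ on
$\overline Q$. We put
\[
\cD_V[z](t)=\int_VD\big(z(x,t),j(x,t)\big)\,dx .
\]

\begin{lemma}\label{step}
Let $Q$ be a cell of a subsolution $z$, let $I$ be a compact subinterval of an
open interval $I'\subset(t_1,t_2)$, and let $\eps>0$. There is a subsolution $z'$,
for which $Q$ is again a cell, such that $z'-z$ is smooth and compactly supported
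in $V\times I'$, and
\begin{align}
&\cD_V[z'](t)\leqslant\eps &&\mbox{for }t\in I, \label{s1}\\
&\cD_V[z'](t)\leqslant\cD_V[z](t)+\eps &&\mbox{for }t\in(t_1,t_2), \label{s2}\\
&\|\omega'(t)-\omega(t)\|_p^p\leqslant2C_0\cD_V[z](t)+\eps
&&\mbox{for }t\in(t_1,t_2), \label{s3}\\
&\|H'(t)-H(t)\|_{C^1(\Omega)}\leqslant\eps &&\mbox{for all }t. \label{s4}
\end{align}
In the resistive case $H'-H$ is also compactly supported in $V\times I'$. In the
ideal case
\begin{equation}
\max_{\overline Q}M(z',j')\leqslant\max_{\overline Q}M(z,j)+\eps . \label{s5}
\end{equation}
\end{lemma}

\Proof We take $\eps<1$. It suffices to prove the estimates with $\eps$
multiplied by a constant depending only on $p$.

\smallskip

A) \textit{A compact set of states.} In the ideal case let $\mathcal C\subset\cU$
be the set of values of $(z,j)$ on $\overline Q$.

In the resistive case the values of $(E,j)$ on $\overline Q$ form a compact set
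$\mathcal K$ on which $E\cdot j>0$. Therefore $D(z,j)\leqslant C(1+|\omega|)^{2p}$
in $Q$. By H\"older's inequality,
\begin{equation}
\int_G(1+|\omega(x,t)|)^{2p}dx\leqslant C|G|^{1-p/2}\quad\mbox{for }
G\subset V,\ t\in[t_1,t_2]. \label{equi}
\end{equation}
So we can fix $\varrho$ such that the integral of $D(z,j)$ over
$\{x\in V:|\omega|>\varrho-1\}$ is at most $\eps$ for all these $t$. We put
$\mathcal C=\{|\omega|\leqslant\varrho\}\times\mathcal K$.

\smallskip

B) \textit{Finitely many laminates.} For $s=(z_s,j_s)\in\mathcal C$ take a
laminate $\mu_s$ satisfying (\ref{D2}), from Lemma \ref{defA} or Lemma
\ref{defB}. The convex hull $P_s$ of its atoms is a compact subset of $U_{j_s}$.
Choose $\delta_s\in(0,\eps)$ so that a point at distance at most $5\delta_s$ from
a point of $P_s\times\{j_s\}$ belongs to $\cU$, and the values of $D$, and also
of $M$, at these two points differ by at most $\eps$.

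Put $r_s=\delta_s/L_s$, where $L_s=1$ in the resistive case and $L_s$ is the
number of Lemma \ref{waveB} in the ideal case. We cover $\mathcal C$ by finitely
many balls with centres $s$ and radii $r_s/2$. Only these centres are used below,
and $r$ denotes the least of the corresponding $r_s$.

\smallskip

C) \textit{The correction.} Let $\kappa\in(0,r)$ be a small number, to be chosen
last. In the ideal case put $\tilde\omega=\omega$. In the resistive case,
mollifying $\omega\in C([t_1,t_2];L_4)$ in $x$, we find a continuous field
$\tilde\omega$ such that
\[
|\{x\in V:|\omega-\tilde\omega|>r\}|\leqslant\kappa\quad\mbox{for all }
t\in[t_1,t_2].
\]

As in \cite{DS2}, we use a grid which is staggered in time. Divide $V$ into cubes
$V_i$ of volume at most $\kappa$. For each $i$ choose nodes $t_{i0}<\dots<t_{in}$
in $I'$ with $I\subset(t_{i0},t_{in})$. We require that all the numbers $t_{il}$
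be distinct, and that the oscillation of $(\tilde\omega,E,j)$ on every box
$V_i\times(t_{i,l-1},t_{il})$ be less than $r/2$. Let $2\tau$ be the least
distance between two nodes. To each box we attach a function
$\eta\in C_0^\infty(t_{i,l-1},t_{il})$, $0\leqslant\eta\leqslant1$, equal to one
at distance at least $\tau$ from the ends. At a given time $t$, at most one cube
has a node closer to $t$ than $\tau$. We call that cube \textit{exceptional}.

A box is \textit{active} if $(\tilde\omega,E,j)\in\mathcal C$ at one of its
points. In the ideal case all boxes are active. For each active box we select a
centre $s$ such that $|(\tilde\omega,E,j)-s|<r_s$ in the whole box. We apply Lemma
\ref{waveA} or Lemma \ref{waveB} to $\mu_s$, $V_i$, $\eta$, and obtain $z'$ by
adding all the resulting fields $\zeta$ to $z$. Their supports are disjoint.

We take $\delta\leqslant\kappa$ so small that (\ref{s4}) holds and
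$|j'-j|\leqslant r$. Outside the active boxes $z'=z$, and in the resistive case
also $j'=j$ there. In the ideal case we decrease $\delta$ so that, in
$\Omega\times[t_1,t_2]$ outside the boxes, $E\cdot j'>0$ and the values of $D$ and
$M$ change by at most $\eps$.

\smallskip

D) \textit{The estimates.} In an active box we have
\begin{equation}
\big|(\tilde\omega+\omega'-\omega,\,E',\,j')-(z_s+\eta(Z-z_s),\,j_s)\big|
\leqslant r_s+(\delta+L_sr_s)+r\leqslant4\delta_s, \label{near}
\end{equation}
and $z_s+\eta(Z-z_s)\in P_s$. Hence $E'\cdot j'>0$ on $\overline Q$, so $z'$ is a
subsolution and $Q$ is one of its cells. In the ideal case
$M(\cdot,j_s)\leqslant M(s)$ on $P_s$, by convexity and Lemma \ref{defB}. This
gives (\ref{s5}).

By (\ref{near}), the difference $\omega'-\omega$ is bounded independently of
$\kappa$, and in the active boxes $(E',j')$ stays in a compact subset of
$\{E\cdot j>0\}$ independent of $\kappa$. Denoting by $C_1$ constants independent
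of $\kappa$, we thus have
\[
D(z',j')+|\omega'-\omega|^p\leqslant C_1(1+|\omega|)^{2p}\quad\mbox{in }Q .
\]
Fix $t$, and let $G$ be the union of the exceptional cube and the set
$\{|\omega-\tilde\omega|>r\}$. Then $|G|\leqslant2\kappa$. For small $\kappa$ the
contribution of $G$ to the left-hand sides of (\ref{s1})--(\ref{s3}) is less than
$\eps$, uniformly in $t$. This follows from (\ref{equi}) in the resistive case,
and from the boundedness of $\omega$ in the ideal case.

For a cube $V_i$ which is not exceptional there are three possibilities.

D.1) The set $V_i\times\{t\}$ lies in an active box. Then $\eta(t)=1$. Let
$Z_\omega$ be the vorticity component of $Z$. On $V_i\setminus G$, the estimate of
$\zeta$, the inequality (\ref{near}) and the choice of $\delta_s$ give
\begin{gather*}
D(z',j')\leqslant D(Z,j_s)+\eps,\qquad D(s)\leqslant D(z,j)+\eps,\\
|\omega'-\omega|\leqslant|Z_\omega-\omega_s|+2\eps .
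\end{gather*}
By (\ref{D2}) and (\ref{real}),
\begin{align*}
\int_{V_i\setminus G}D(z',j')\,dx&\leqslant(2\eps+C_1\kappa)|V_i|,\\
\int_{V_i\setminus G}|\omega'-\omega|^pdx&\leqslant
\big(2C_0D(s)+8\eps+C_1\kappa\big)|V_i|,
\end{align*}
and we also have
\[
D(s)|V_i|\leqslant\int_{V_i}D(z,j)\,dx+\eps|V_i|+C_1|V_i\cap G| .
\]

D.2) The set $V_i\times\{t\}$ lies in an inactive box. Then $z'=z$ and $j'=j$
there, and $|\omega|>\varrho-1$ on $V_i\setminus G$. All these sets together
contribute at most $\eps$ to $\cD_V[z'](t)$.

D.3) The time $t$ is not in $[t_{i0},t_{in}]$. This is impossible for $t\in I$.
Here $\omega'=\omega$ and $D(z',j')\leqslant D(z,j)+\eps$ on $V_i$.

Summing over the cubes and taking $\kappa$ small, we obtain
(\ref{s1})--(\ref{s3}). \End

\section{Limit transition}\label{sec5}

For a subsolution $\bar z$ we put
\[
\cD(t)=\int_{\{x:\,\bar j(x,t)\ne0\}}D(\bar z,\bar j)\,dx .
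\]
This function is locally bounded on $(0,\infty)$. In the ideal case it is
continuous on $[0,\infty)$. In the resistive case (\ref{sub}) gives
\begin{equation}
D(\bar z,\bar j)\leqslant m(\bar z,\bar j)^p
\leqslant\big(c\,(1+|\bar\omega|^2)+c^3\big)^p, \label{Dc}
\end{equation}
and $2p<4$.

\begin{lemma}\label{limit}
Let $\cD$ be bounded near $t=0$, and let $\eps>0$. There is a weak solution
$\omega$ of class $L_p$, with $\omega_0=\bar\omega(0)$, such that for all $t>0$
\begin{equation}
\|H(t)-\bar H(t)\|_{C^1}\leqslant\eps,\qquad
\|\omega(t)-\bar\omega(t)\|_p^p\leqslant C\big(\cD(t)+\eps\min\{1,t\}\big),
\label{lim}
\end{equation}
where $C$ depends only on $p$. In the ideal case, in addition,
$|\omega|\leqslant\eps+\max_{\overline\Omega_{2T}}M(\bar z,\bar j)$ in $\Omega_T$.
\end{lemma}

\Proof A) \textit{One cell.} Let $Q=V\times(t_1,t_2)$ be a cell of $\bar z$, and
let $\eps'>0$. Exhaust $(t_1,t_2)$ by compact intervals $I_n$, each contained in
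the interior of the next. Starting from $z^{(0)}=\bar z$, we obtain $z^{(n)}$ from
$z^{(n-1)}$ by Lemma \ref{step}, with $I=I_n$, with $I'$ the interior of
$I_{n+1}$, and with the error $2^{-n}\eps'$. By (\ref{s2}),
\begin{equation}
\cD_V[z^{(n)}](t)\leqslant\cD_V[\bar z](t)+\eps'\quad\mbox{for all }n.
\label{dom}
\end{equation}

Fix $t\in(t_1,t_2)$, and let $k$ be the first index with $t\in I_k$. The steps
$n<k-1$ change nothing at this time. For $n=k-1$ and $n=k$ we estimate the
increment by (\ref{s3}) and (\ref{dom}). For $n>k$, (\ref{s1}) and (\ref{s3}) give
\[
\|\omega^{(n)}(t)-\omega^{(n-1)}(t)\|_p^p\leqslant C2^{-n}\eps' .
\]
Hence $\omega^{(n)}(t)$ converges in $L_p$, locally uniformly in $(t_1,t_2)$, to a
field $\omega(t)$, and
\begin{equation}
\|\omega^{(n)}(t)-\bar\omega(t)\|_p^p\leqslant C\big(\cD_V[\bar z](t)+\eps'\big)
\quad\mbox{for all }n. \label{cell}
\end{equation}
By (\ref{s4}), $H^{(n)}\to H$ in $C^1(\Omega)$ uniformly in $t$, and
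$\|H-\bar H\|_{C^1}\leqslant\eps'$.

By (\ref{D1}), (\ref{s1}), (\ref{dom}) and dominated convergence in $t$,
\[
E^{(n)}-\cE(\omega^{(n)},j^{(n)})\to0\quad\mbox{in }L_p(Q).
\]
Since $S$ is Lipschitz, it follows that $z^{(n)}\to(\omega,\cE(\omega,j))$ in
$L_p(Q)$. Let $\zeta_Q$ be the limit of $z^{(n)}-\bar z$. It vanishes outside $Q$,
it solves (\ref{max}) in $\Omega\times\mathbb{R}$, and $\bar z+\zeta_Q$ obeys the
constitutive law almost everywhere in $Q$. In the ideal case (\ref{s5}) and the
inequality $|\omega|\leqslant M$ give
$|\omega|\leqslant\eps'+\max_{\overline Q}M(\bar z,\bar j)$ in $Q$.

\smallskip

B) \textit{All cells.} Up to a null set, the open set $\{t>0,\ \bar j\ne0\}$ is a
union of disjoint cells $Q_1,Q_2,\dots$. In the resistive case we take a dyadic
decomposition. In the ideal case we take the slabs
$(0,2\pi)^3\times(2^k,2^{k+1})$, $k\in\mathbb{Z}$. We apply A) to $\bar z$ in each
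$Q_l$, with $\eps'=2^{-l}\eps\min\{1,t_1\}$, where $t_1$ is the initial time of
$Q_l$. We put
\[
z=(\omega,E)=\bar z+\sum_l\zeta_{Q_l}.
\]
The series of the magnetic fields converges in $C^1(\Omega)$ uniformly in $t$, so
$H\in C([0,\infty);C^1(\Omega))$. Since the cells are disjoint, (\ref{cell}) gives
(\ref{lim}).

The magnetic field of $\zeta_{Q_l}$ vanishes outside $\overline Q_l$. In the
resistive case this is a part of Lemma \ref{step}, and in the ideal case it holds
because the cells are slabs. Consequently the current in $Q_l$ is not affected by
the other cells, and $E=\cE(\omega,j)$ almost everywhere in $Q_l$. On the set
$\{\bar j=0\}$ we have $j=0$ and $E=\bar E=0$, so the constitutive law holds there
too.

By (\ref{D1}) and (\ref{lim}), both $\bar z$ and $z$ belong to
$L_\infty(0,T;L_p(\Omega))$. The terms of the series have disjoint supports, so it
converges in $L_p(\Omega_T)$. Its sum solves (\ref{max}) in
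$\Omega\times\mathbb{R}$ and vanishes for $t<0$. Adding the equation for $\bar z$,
we obtain (\ref{weak}). \End

\noindent\textbf{Proof of Theorem \ref{teo2}.} If $c$ is bounded near $t=0$, then
so is $\cD$, by (\ref{Dc}). Lemma \ref{limit} in the resistive case gives
(\ref{hpr}). For an ideal subsolution we use the ideal case of the same lemma. The
failure for $p=2$ is shown in section \ref{sec6}. \End

\noindent\textbf{Proof of Theorem \ref{teo1}.} The identity (\ref{energy}) holds
for every weak solution, see section \ref{sec6}. By (\ref{lim}), for assertions 1)
and 2) it is enough to find a subsolution, respectively an ideal subsolution, such
that
\begin{equation}
\bar\omega(0)=\omega_0,\qquad\cD(t)\to0\quad\mbox{as }t\to0 . \label{goal}
\end{equation}

1) We use a conductivity which tends to $S(\omega_0)$. Let $\tilde S(t)$ be the
mollification of $S(\omega_0)$ by a non-negative kernel at the scale
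$\min\{1,t\}^{1/4}$. Put
\[
\beta(t)=\|\tilde S(t)-S(\omega_0)\|_4+\sqrt t,\quad
\delta(t)=\min\{1,\beta(t)^{(2-p)/4}\},\quad\sigma=\tilde S+\delta\,\Id .
\]
For $t\leqslant1$ we have $\|\sigma(t)\|_{C^1}\leqslant Ct^{-7/16}$. Lemma
\ref{ohm} gives a subsolution $\bar z$ with
$\|\bar\omega(t)-\omega_0\|_4\leqslant C\sqrt t$ for $t\leqslant1$. Its residual is
\[
R=(\delta\,\Id+\Sigma)\bar j,\qquad\Sigma=\tilde S-S(\bar\omega),\qquad
\|\Sigma(t)\|_4\leqslant C\beta(t).
\]

Where $|\Sigma|\leqslant\delta/2$, we take $\theta=\delta$ in (\ref{DA}). The
electric field of $\bar z^\theta$ has length at most $(|\bar\omega|+2)|\bar j|$,
and its product with $\bar j$ is at least $|\bar j|^2/2$. So
$D\leqslant C\delta(1+|\bar\omega|)^{2p}$ there.

The remaining set has measure at most $C(\beta/\delta)^4$. On it we take
$\theta=1$ and get $D\leqslant C\delta^{-p}(1+|\bar\omega|+|\tilde S|)^{2p}$. By
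H\"older's inequality, for small $t$,
\[
\cD(t)\leqslant C\delta+C\delta^{-p}(\beta/\delta)^{4-2p}
\leqslant C(\delta+\beta^{2-p}).
\]
This proves (\ref{goal}).

\smallskip

2) The initial velocity $u=j_0\times\omega_0/|\omega_0|$ is smooth. Transporting
$\omega_0$ by its flow, we get a smooth solenoidal solution of
\begin{equation}
\tilde\omega_s+\curl(\tilde\omega\times u)=0,\qquad\tilde\omega|_{s=0}=\omega_0 .
\label{transp}
\end{equation}
By (\ref{alg}), $(\tilde\omega\times u)\cdot\tilde j>0$ on $\Omega$ for $s=0$, and
hence for $0\leqslant s\leqslant s_0$ with some $s_0>0$. Put
\[
s(t)=s_0(1-e^{-t/s_0}),\qquad\bar\omega(t)=\tilde\omega(s(t)),\qquad
\bar E=e^{-t/s_0}\,\bar\omega\times u .
\]
This is an ideal subsolution. At $t=0$ it obeys the constitutive law, so
$\cD(0)=0$, and (\ref{goal}) follows by continuity.

\smallskip

3) We exhibit infinitely many subsolutions which satisfy (\ref{goal}) and whose
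magnetic fields are different on $\Omega_T$. By (\ref{lim}), each of these fields
is a uniform limit of magnetic fields of solutions of the required kind. So the
latter cannot be finite in number.

In case 1) the subsolution $\bar z$ has a cell $Q\subset\Omega_T$, because $\bar j$
is continuous and $j_0\not\equiv0$. We add to it $\lambda\zeta$, where $\zeta$ has
the form (\ref{zeta}) with $\eta A$ supported in $Q$, $\varphi=0$ and
$\eta\curl A\not\equiv0$. For all small $\lambda$ the sum is a subsolution.

In case 2) we replace $u$ by $(1+\lambda sf(x))u$, both in (\ref{transp}) and in
$\bar E$. Here $f$ is a smooth function with
$\curl(f\,\omega_0\times u)\not\equiv0$; it exists because $\omega_0\times u\ne0$.
For small $\lambda$ the same $s_0$ can be used, and different values of $\lambda$
give different fields $\tilde\omega_{ss}|_{s=0}$. \End

\section{Appendix}\label{sec6}

Let $\omega$ be any weak solution, and let $E=\cE(\omega,j)$. By (\ref{weak}) and
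the continuity of $H$,
\begin{equation}
\int_\Omega(\omega(t)-\omega(s))\cdot\psi\,dx
=-\int_s^t\!\!\int_\Omega E\cdot\curl\psi\,dx\,d\tau \label{slice}
\end{equation}
for all $0\leqslant s<t$ and $\psi\in C^1(\Omega)$.

\medskip

\textbf{The energy.} We have $W=\frac12\int_\Omega\omega\cdot H\,dx$, and the
operator $1-\Delta$ is symmetric. So for $\psi=\frac12(H(t)+H(s))$ the left-hand
side of (\ref{slice}) equals $W(t)-W(s)$. We sum over a partition of $[0,t]$ and
let its step tend to zero. Since $\curl H$ is uniformly continuous on
$\overline\Omega_t$,
\[
W(t)-W(0)=-\int_{\Omega_t}E\cdot\curl H=-\int_{\Omega_t}E\cdot(j-J).
\]
By (\ref{alg}), this is (\ref{energy}).

\medskip

\textbf{The helicity.} For a solenoidal field $\omega\in L_2(\Omega)$ with zero
mean, let
\[
\mathcal H[\omega]=\int_\Omega\omega\cdot\curl(-\Delta)^{-1}\omega\,dx .
\]
This is the quadratic form of a compact operator, so it is continuous along weakly
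convergent sequences in $L_2(\Omega)$. It is conserved by the weak solutions of
class $L_2$ with zero mean. This is known for the system (\ref{max}) with
$\omega\cdot E=0$, see \cite{FLS1}, and the proof is short. Let $\Pi_n$ be the
projection on the Fourier modes $|k|\leqslant n$. By (\ref{slice}),
\[
\mathcal H[\Pi_n\omega(t)]-\mathcal H[\Pi_n\omega_0]
=-2\int_{\Omega_t}\Pi_n\omega\cdot\Pi_nE .
\]
Since $\omega,E\in L_2(\Omega_t)$, the right-hand side tends to
$-2\int_{\Omega_t}\omega\cdot E=0$.

Now let $J=0$ and $\omega_0=(\sin x_3,\cos x_3,0)$, so that
$\curl\omega_0=\omega_0$. The fields
\[
\bar\omega=e^{-t/2}\omega_0,\qquad\bar E=\bar j=\bar\omega/2
\]
form a subsolution with $c=1$, and
$\mathcal H[\bar\omega(t)]=e^{-t}\mathcal H[\omega_0]$, where
$\mathcal H[\omega_0]\ne0$. Suppose that (\ref{hpr}) held for it with $p=2$. As
$\eps\to0$, the vorticities $\omega(1)$ would converge to $\bar\omega(1)$ weakly in
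$L_2(\Omega)$, while all of them have the helicity $\mathcal H[\omega_0]$. This is
impossible, and the proof of Theorem \ref{teo2} is complete.

\end{document}
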